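\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator*{\avg}{avg}

\begin{document}

\title[Porous media fronts with measurable coefficients]{Differentiability of the free boundary for porous media type equations with measurable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

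\begin{abstract}
We study the moving free boundary of $\p_tu=u\,a_{ij}(x)\p_{ij}u+b_{ij}(x)\p_iu\p_ju$, where the coefficients are uniformly elliptic and only measurable. We prove that the arrival time of the front is differentiable almost everywhere with non-zero gradient, that the solution is asymptotic to a single traveling front at almost every point, and that Darcy's law holds there in the classical sense. The speed of the front and its reciprocal satisfy an $L^p$ estimate, for some $p>0$ depending only on dimension and ellipticity. No flatness, monotonicity or non-degeneracy is assumed. The proof rests on the fact that a measurable medium homogenizes at most scales, with square summable errors.
\end{abstract}

\maketitle

\section{Introduction}

Let $u\geq0$ be a continuous function that evolves by
\begin{equation}\label{eq:main}
\p_tu=\sum_{i,j=1}^n u\,a_{ij}(x)\p_{ij}u+b_{ij}(x)\p_iu\p_ju ,
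\end{equation}
where $n\ge2$ and $a=(a_{ij})$, $b=(b_{ij})$ are measurable symmetric matrices with eigenvalues in $[\lambda,\Lambda]\subset(0,\infty)$. The set $\{u>0\}$ grows with time. Where it invades an empty region, its boundary is the graph of the \emph{arrival time}
\[
T(x):=\inf\{t:u(x,t)>0\}.
\]

Chang-Lara and Santos \cite{CS} proved that solutions of \eqref{eq:main} are H\"older continuous. They proposed as next steps to find estimates over the free boundary, and to extend its regularity theory to non-variational equations. We do this here without adding any hypothesis on the coefficients.

Write $b(\xi)=\sum b_{ij}\xi_i\xi_j$. When $b$ is constant, the model solutions are the traveling fronts $(t-\xi\cdot x)_+/b(\xi)$, which have $T(x)=\xi\cdot x$ and speed $1/|\xi|$. Our main theorem says that in an arbitrary medium every solution looks like one of them at almost every point that it reaches. Solutions are understood as limits of positive solutions with smooth coefficients (Definition \ref{def:sol}).

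\begin{theorem}\label{thm:intro}
There is $p=p(n,\lambda,\Lambda)>0$ with the following property. Let $0\leq u\leq M$ be a solution of \eqref{eq:main} in $B_2\times(-2,2)$ with $u(\cdot,-1)=0<u(\cdot,1)$ in $B_1$. Then for almost every $x\in B_1$ the function $T$ is differentiable at $x$, the vector $\xi=DT(x)$ is not zero, and
\begin{equation}\label{eq:exp}
u(x+y,T(x)+s)=\frac{(s-\xi\cdot y)_+}{\sum b_{ij}(x)\xi_i\xi_j}+o(|y|+|s|).
\end{equation}
Moreover,
\[
\int_{B_{1/2}}|DT|^p+|DT|^{-p}\leq C(n,\lambda,\Lambda,M).
\]
\end{theorem}

The integral bound is an a priori estimate which does not see the modulus of continuity of the coefficients. It plays for the free boundary the role that Lin's $W^{2,\e}$ estimate \cite{Lin} plays for uniformly elliptic equations. An exceptional set cannot be avoided. Even with constant coefficients fronts collide, and holes close with infinite speed \cite{AG}.

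The basic example of \eqref{eq:main} is the pressure form of the porous media equation (PME), $\p_tu=(m-1)u\Delta u+|Du|^2$; see \cite{V}. Caffarelli and Friedman \cite{CF} showed that its arrival time is H\"older continuous. Higher regularity was obtained for large times and non-degenerate data in \cite{CVW,CW,Koch}, and for short times by Daskalopoulos and Hamilton \cite{DH}. Kienzler, Koch and V\'azquez \cite{KKV} proved that flat solutions are smooth. Recently Liu, Wang and Zhou \cite{LWZ} replaced flatness by monotonicity in a cone of directions. See also \cite{KZ} for regular drifts, \cite{Yun} for fully nonlinear equations with a fixed boundary, and \cite{CKM} for the arrival time of the Hele-Shaw flow.

We know of no earlier differentiability result for such fronts in a discontinuous medium, even for the PME with a measurable porosity, $\phi(x)\p_t\rho=\Delta\rho^m$, which is a case of \eqref{eq:main}. The closest works concern the obstacle problem. For VMO coefficients, Blank and Teka \cite{BT} proved a version of Caffarelli's alternative and showed that blow-ups need not be unique. Aleksanyan and Kuusi \cite{AK} obtained large scale regularity in media that are assumed to homogenize.

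To see the difficulty, suppose that $u$ is close to a traveling front around a Lebesgue point of the coefficients. It then stays close to some front at every smaller scale. However, the slope $\xi$ changes at each scale by an amount that tends to zero at no particular rate, so the front could rotate forever, stall, or accelerate without bound. We show that these changes are square summable and have a cancellation. The mean oscillations of a measurable function are not square summable, so the coefficients cannot simply be frozen. We replace them in each cube by \emph{effective} coefficients, for which the homogenization errors satisfy a Carleson condition. It matters that the medium does not depend on time; see the example in Section \ref{sec:fin}.

Section \ref{sec:pre} contains the definitions, the basic barriers, and the precise theorem. Section \ref{sec:const} deals with constant coefficients, and Section \ref{sec:eff} constructs the effective ones. In Section \ref{sec:pack} we count the cubes where $u$ is not flat, and in Section \ref{sec:sq} we prove the square function estimate. The theorem is proved in Section \ref{sec:pf}. Section \ref{sec:fin} discusses its limits.

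\section{Preliminaries}\label{sec:pre}

\subsection{Notation}
Constants that depend only on $n,\lambda,\Lambda$ are \emph{universal}, and $C,c$ denote such constants unless the context says otherwise. We put $\sigma:=\lambda/(2\Lambda)$. Points of space-time are $z=(x,t)$, $D$ is the gradient in $x$, and $\spt u$ is the closure of $\{u>0\}$. For a symmetric matrix $a$ we write $a(p,q)=ap\cdot q$, $a(p)=a(p,p)$ and $a:X=\operatorname{tr}(aX)$. The Pucci operators are $\mathcal M^\pm$. We use freely the Harnack inequality, the H\"older estimate and the local maximum principle of Krylov and Safonov; see \cite[Chapter VII]{Lieb}.

\begin{remark}\label{rem:scal}
If $u$ solves \eqref{eq:main}, then $\tau r^{-2}u(x_0+rx,t_0+\tau t)$ solves it with coefficients $a(x_0+rx)$, $b(x_0+rx)$. All rescalings below are of this form.
\end{remark}

\subsection{Solutions}

\begin{definition}\label{def:sol}
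Let $\mathcal O\subset\R^{n+1}$ be open. The class $\cS(\mathcal O)$ consists of the locally uniform limits $u$ of positive smooth functions $u^k$ which solve \eqref{eq:main}, on sets that exhaust $\mathcal O$, for some smooth $a^k(x),b^k(x)$ with eigenvalues in $[\lambda,\Lambda]$. We call $u$ a \emph{solution} of \eqref{eq:main} if in addition $a^k\to a$ and $b^k\to b$ almost everywhere.
\end{definition}

This is the usual notion of good solution for non-divergence equations with measurable coefficients. For the PME, every continuous non-negative weak solution is locally of this form \cite{V}. By stability, each $u\in\cS$ satisfies
\begin{equation}\label{eq:pucci}
u\mathcal M^-(D^2u)+\lambda|Du|^2\leq\p_tu\leq u\mathcal M^+(D^2u)+\Lambda|Du|^2
\end{equation}
in the viscosity sense, with smooth test functions.

The main theorem of \cite{CS} states that a solution of \eqref{eq:pucci} in $B_1\times(-1,0]$ with values in $[0,1]$ has a universal H\"older bound in $B_{1/2}\times(-1/2,0]$. We apply it to the functions $u^k$. It shows that locally bounded subsets of $\cS$ are precompact in $\cS$. It also produces solutions, by regularizing the coefficients and lifting the data.

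The next lemma is a local form of the B\'enilan--Crandall estimate \cite{BC}. It implies that a function in $\cS$ which is positive at a point stays positive there at later times.

\begin{lemma}[Monotonicity]\label{lem:mon}
If $0<u\leq M$ solves \eqref{eq:main} in $B_1\times(-1,0]$ with smooth coefficients, then $\p_tu\geq-C(M)u$ in $B_{1/2}\times(-1/2,0]$.
\end{lemma}

\begin{proof}
Let $\cA:=\p_t-u\,a:D^2-2(a+b)(Du,D\,\cdot)$ and $Z:=\p_tu/u$. As the coefficients do not depend on $t$,
\begin{equation}\label{eq:Z}
\cA Z=Z^2,\qquad \cA u=-(2a+b)(Du).
\end{equation}
Let $\psi=\zeta^2(1+\eta u)$, where $\zeta$ is a cutoff that vanishes near the parabolic boundary. At a positive maximum of $-\psi Z$,
\[
-\psi Z\leq\cA\psi+2u\,a(D\psi)/\psi\leq C+C\zeta|Du|-(3\lambda\eta-C\eta^2)\zeta^2|Du|^2 .
\]
The right-hand side is bounded if $\eta=\eta(M)$ is small.
\end{proof}

\subsection{Barriers and the arrival time}
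For $\eta>0$ define increasing functions $\psi^\pm_\eta$ by
\[
(\psi_\eta^\pm)'=1\mp(\eta/\psi^\pm_\eta)^\sigma\quad\text{where }\psi_\eta^\pm>0,
\]
with $\psi^+_\eta(0)=2\eta$, and with $\psi^-_\eta(s)=0$ exactly for $s\leq0$. Then $\psi_\eta^+>\eta$ on $\R$, while $\psi^-_\eta$ has infinite slope at $0$. Both tend to $s_+$ locally uniformly as $\eta\to0$. If $\psi$ is either of them and $w=\psi(\varphi)>0$, then
\begin{equation}\label{eq:psi}
\p_tw-w\,a:D^2w-b(Dw)=\psi'\big[\p_t\varphi-w\,a:D^2\varphi-b(D\varphi)+(1-\psi')(b-\sigma a)(D\varphi)\big].
\end{equation}
The last term is non-negative for $\psi^+_\eta$ and non-positive for $\psi^-_\eta$.

\begin{lemma}[Finite speed]\label{lem:fs}
Let $V\geq0$ be upper semicontinuous and satisfy the second inequality in \eqref{eq:pucci} at the points where $V>0$. If $V(\cdot,0)=0$ in $\overline B_r$ and $V\leq c_0r^2/\tau$ in $\overline B_r\times[0,\tau]$, with $c_0$ universal, then $V=0$ in $B_{r/2}\times[0,\tau)$.
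\end{lemma}

\begin{proof}
Take $r=\tau=1$ and $\varphi=4c_0(|x|^2-1/2+t/4)$. By \eqref{eq:psi}, for small $c_0$ and $\eta$ the function $\psi^+_\eta(\varphi)$ is a positive strict super-solution. It exceeds $V$ on the parabolic boundary, hence everywhere. Let $\eta\to0$.
\end{proof}

\begin{remark}\label{rem:dry}
We record two consequences.

(a) Suppose that $V=0$ on $\{t\leq\varphi(x)\}$, with $\varphi$ smooth, and that $(x_0,\varphi(x_0))\in\spt V$. Then $D\varphi(x_0)\neq0$. Otherwise the lemma applies around this point with $r$ small and $\tau=Cr^2$.

(b) Suppose that $u_j\to u$ in $\cS$ near the segment $\{x_0\}\times[t_0,t_1]$, and that all $u_j(\cdot,t_0)$ vanish in a fixed neighborhood of $x_0$. If $u=0$ near $(x_0,t_1)$, then $u_j=0$ in a fixed neighborhood of $(x_0,t_1)$ for large $j$.
\end{remark}

We also need an intrinsic Harnack inequality in the spirit of DiBenedetto \cite{DiB}.

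\begin{lemma}[Expansion of positivity]\label{lem:har}
There is a universal $C_1\geq1$ with the following property. Let $u\in\cS$ near $\overline B_{6r}\times[-\tau,C_1\tau]$, with $e^{t/\tau}u$ non-decreasing in $t$. If $u(0,0)\geq r^2/\tau$, then $u(\cdot,C_1\tau)\geq cr^2/\tau$ in $B_r$.
\end{lemma}

\begin{proof}
Take $r=\tau=1$. Let $K=(2n\Lambda+4\lambda)^{-1}$, $\gamma=2n\Lambda K$ and $N=2\gamma/(1-\gamma)$. Let $y$ maximize $(1-|x|)^Nu(x,0)$ in $B_1$. Put $\rho=(1-|y|)/2$ and $h=u(y,0)\geq(2\rho)^{-N}$. Then $u\leq 2^{N+2}h$ in $B_\rho(y)\times(-\rho^2/h,0]$. By the H\"older estimate, $u(\cdot,0)\geq h/2$ in $B_{c\rho}(y)$.

The function $(At^{-\gamma}-K|x-y|^2/t)_+$ is a sub-solution of every equation \eqref{eq:main}. Its height $H(t)$ and the radius $R(t)$ of its support satisfy $HR^N=A^{1+N/2}K^{-N/2}$. So for a small universal $A$ it lies below $u(\cdot,0)$ at the time $t_*$ when $R(t_*)=c\rho$. Define $C_1$ by $R(C_1)=3$. Since $t_*<C_1$ we have $3<R(t_*+C_1)<5$, and the comparison principle concludes.
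\end{proof}

\begin{corollary}\label{cor:T}
Let $u\in\cS$ near $\overline B_2\times[t_0,t_1]$ and $u(\cdot,t_0)=0$ in $B_1$. Then $\min(T,t_1)$ is H\"older continuous in $B_{3/4}$. The constants depend only on $n,\lambda,\Lambda$, $\sup u$ and the domain.
\end{corollary}

\begin{proof}
Let $\bar T=\min(T,t_1)$, $x\in B_{3/4}$, $r\leq1/10$ and $\tau=\tau(r)=\bar T(x)-\inf_{B_r(x)}\bar T$. Since $u(x,\bar T(x))=0$, Lemmas \ref{lem:mon} and \ref{lem:har} give $u\leq Cr^2/\tau$ in $B_r(x)\times[\bar T(x)-\tau,\bar T(x)-\tau/2]$. Lemma \ref{lem:fs} then gives $\tau(r/2)\leq(1-c)\tau(r)$.
\end{proof}

\subsection{Main result and overview of the strategy}
Let $u$ be a solution in a cylinder. The \emph{invaded region} $G$ is the open set of points $x$ such that $u(\cdot,t)=0$ near $x$ for some $t$, and $u(x,t')>0$ for some $t'$. By Corollary \ref{cor:T}, the free boundary over $G$ is the graph of the continuous function $T$.

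\begin{theorem}\label{thm}
Let $u$ be a solution of \eqref{eq:main} in a cylinder.
\begin{enumerate}
\item For almost every $x\in G$, $T$ is differentiable at $x$, $\xi=DT(x)\neq0$, and \eqref{eq:exp} holds.
\item In the setting of Theorem \ref{thm:intro}, let $K(x)\in[1,\infty]$ be the least $K$ such that
\[
\frac rK\leq\osc_{B_r(x)}T\leq Kr,\qquad \frac rK\leq\sup_{|z-(x,T(x))|<r}u(z)\leq Kr\qquad\text{for all }r\leq\tfrac14 .
\]
Then $\int_{B_{1/2}}K^p\leq C(n,\lambda,\Lambda,M)$ for a universal $p>0$.
\end{enumerate}
\end{theorem}

\begin{corollary}[Darcy's law]
Let $\Gamma^*_t$ be the set of points as in (1) with $T(x)=t$. At these points the front has normal $\nu=\xi/|\xi|$ and speed $V=|\xi|^{-1}=\sum b_{ij}(x)\nu_i\nu_j\,|Du|$, where $|Du|$ is the spatial slope in \eqref{eq:exp}. For almost every $t$ the set $\Gamma_t^*$ is countably $(n-1)$-rectifiable. For every Borel set $E\subset G$,
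\[
|E|=\int dt\int_{E\cap\Gamma_t^*}V\,d\mathcal H^{n-1}.
\]
\end{corollary}

\begin{proof}
The formula for $V$ follows from \eqref{eq:exp}. The set where $T$ is differentiable is a countable union of sets on which $T$ is Lipschitz. Apply to each of them the coarea formula and the rectifiability of almost all level sets \cite[3.1.8, 3.2.11, 3.2.15]{Fed}.
\end{proof}

Given a constant matrix $b$, a \emph{wave} is a function $W=(t-P(x))/b(\xi)$, where $P$ is affine and $\xi=DP\neq0$. Equivalently, it is a non-constant affine function with $\p_tW=b(DW)$.

\begin{definition}
We say that $u$ is \emph{$\e$-flat} in $B_r(x_0)$, with respect to $b$, if for some such $P$ the slab $\{x\in B_r(x_0),\ |t-P(x)|<r|\xi|\}$ lies in the domain of $u$, and in this slab
\[
(t-P-\e r|\xi|)_+\leq b(\xi)\,u\leq(t-P+\e r|\xi|)_+ .
\]
In particular $|T-P|\leq\e r|\xi|$ in $B_r(x_0)$.
\end{definition}

The proof follows the pattern of quantitative rectifiability \cite{DS}. We use a grid of cubes $Q$, a weight $\mu$ adapted to $a$, and effective coefficients $a_Q,b_Q$. There are two main steps.

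First, the cubes in which $u$ is not flat satisfy a packing condition (Proposition \ref{prop:pack}). The reason is that flatness persists where the medium homogenizes, and that it is created wherever a paraboloid touches $T$ from below.

Second, in a flat cube we measure the distance $\beta(Q)$ from $u$ to the waves, in $L^2(\mu)$ and away from the front. We show that $\sum_{Q\subset Q_0}\beta(Q)^2\mu(Q)\leq C\mu(Q_0)$ (Proposition \ref{prop:sq}). The logarithm of the slope then behaves like a martingale of bounded mean oscillation.

\section{Constant coefficients}\label{sec:const}

In this section $a$ and $b$ are constant. They need not be proportional, so the equation has no divergence form. Let $\cS_{a,b}$ be the set of $U\in\cS$ that solve \eqref{eq:main} in $\{U>0\}$. Such functions are smooth in this set by interior regularity. On the free boundary we only know \eqref{eq:pucci}, which is all that homogenization will provide.

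\subsection{The free boundary condition}

\begin{lemma}\label{lem:test}
Let $\varphi$ be smooth with $\varphi(z_0)=0$.
\begin{enumerate}
\item Let $V\geq0$ be upper semicontinuous and a viscosity sub-solution of \eqref{eq:main} at the points where $V>0$. If $z_0\in\spt V$ and $V\leq\varphi_+$ near $z_0$, then $\p_t\varphi\leq b(D\varphi)$ at $z_0$.
\item If $U\in\cS_{a,b}$, $U(z_0)=0$ and $U\geq\varphi$ near $z_0$, then $\p_t\varphi\geq b(D\varphi)$ at $z_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that the conclusion fails, and work in the ball $|z-z_0|\leq\rho$, with $\eta\ll\rho\ll1$.

(1) Let $\tilde\varphi=\varphi+|z-z_0|^2-\rho^2/2$. For $0\leq s\leq C\rho$ the functions $\psi_\eta^+(\tilde\varphi+s)$ are positive strict super-solutions, by \eqref{eq:psi}. They exceed $V$ on the boundary of the ball, and in the whole ball when $s=C\rho$. Decreasing $s$ to $0$ and letting $\eta\to0$ gives $V\leq\tilde\varphi_+$. Thus $z_0\notin\spt V$.

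(2) By \eqref{eq:pucci}, $D\varphi(z_0)\neq0$. Let $\tilde\varphi=\varphi-|z-z_0|^2+\rho^2/2$, and decrease $s$ until $\psi^-_\eta(\tilde\varphi-s)$ touches $U$ at a point of $\{\tilde\varphi\geq s\}$. This happens for some $s>0$, and not on the boundary of the ball. By \eqref{eq:psi} the common value is zero. Then $K(\tilde\varphi-s)$ touches $U$ from below for every $K>0$, which contradicts \eqref{eq:pucci}.
\end{proof}

\subsection{The linearized equation}
The linearization of \eqref{eq:main} at a wave $W$, with $q=DW$, is
\begin{equation}\label{eq:lin}
\p_tv=W\,a:D^2v+2b(q,Dv)\quad\text{in }\{W>0\}.
\end{equation}
After a linear change in $x$, a passage to the moving frame and a dilation of time, it becomes
\[
\cL v:=\p_tv-x_n\Delta v-h\cdot Dv=0\quad\text{in }\{x_n>0\},
\]
where $h$ is constant, $|h|\leq C$ and $h_n=b(q)/a(q)\geq2\sigma$. Write $y=(x',t)$ for the tangential variables and $\cC_r=\{|y|<r,\ 0\leq x_n<r\}$. Viscosity inequalities in $\cC_r$ are required also at extrema, relative to $\cC_r$, that lie on $\{x_n=0\}$.

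For a large universal $K_0$, the function $\varphi_0=1+K_0x_n-16|y|^2$ satisfies, in the box $\{|y|\leq1/2,\ 0\leq x_n\leq1/K_0\}$,
\begin{equation}\label{eq:bar}
\cL\varphi_0\leq-1,\qquad\varphi_0\leq2,\qquad\varphi_0(0)=1,\qquad\varphi_0<0\ \text{ for }|y|=1/2 .
\end{equation}

\begin{lemma}\label{lem:lin}
Let $v$ be a smooth solution of $\cL v=0$ in $\cC_1\cap\{x_n>0\}$. Assume one of the following.
\begin{enumerate}
\item $v$ extends to $\cC_1$ as a viscosity sub-solution $v^*\leq1$ and as a viscosity super-solution $v_*\geq-1$.
\item $\int_{\cC_1}|v|+x_n^{\sigma-1}|\p_nv|\leq1$.
\end{enumerate}
Then $v$ is continuous up to $\{x_n=0\}$, with $v^*=v_*$ in the first case. There is an affine function $\pi$, with bounded coefficients and $\cL\pi=0$, such that $|v-\pi|\leq C|z|^2$ in $\cC_{1/4}$.
\end{lemma}

\begin{proof}
Assume (1). Normalize so that $0\leq v_*\leq v^*\leq1$ and, replacing $v$ by $1-v$ if necessary, $v\geq1/2$ at $(x',x_n,t)=(0,1/2,-3/4)$. By the Harnack inequality $v\geq c$ on the face $x_n=1/K_0$ of the box. So $v_*\geq c\varphi_0/2$ in the box, by \eqref{eq:bar}. Since $\cL$ is invariant under dilations of $z$, the oscillation decays geometrically at boundary points. With the interior estimates, this gives $v^*=v_*$ and a H\"older estimate.

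We claim that the difference of two continuous viscosity solutions $v_1,v_2$ is another one. Let $v_1-v_2-\varphi$ have a strict local maximum at a boundary point $z_0$. As in Yamada and Watanabe \cite{YW}, choose an even convex $\omega\in C^2(\R)$ with $\omega(0)=0$, $|s|\omega''(s)\leq1/K$ and $\omega(s)\geq K^2|s|-1/K$. Maximize
\[
v_1(z)-v_2(\bar z)-\varphi(z)-K|y-\bar y|^2-\omega(x_n-\bar x_n).
\]
As $K\to\infty$ we have $z,\bar z\to z_0$ and $|x_n-\bar x_n|\leq CK^{-2}$. If both points are interior, we use the second derivative test in the directions $(\sqrt{x_n}e_i,\sqrt{\bar x_n}e_i)$. Otherwise we subtract the two viscosity inequalities. In both cases
\[
\cL\varphi(z)\leq(\sqrt{x_n}-\sqrt{\bar x_n})^2(2nK+\omega'')\leq C/K,
\]
which proves the claim.

By the usual iteration on difference quotients, all $y$-derivatives of $v$ are continuous viscosity solutions with universal local bounds. The equation now reads $x_n\p_{nn}v+h_n\p_nv=g$, where $g$ is a combination of such derivatives. Hence, for a continuous function $\kappa$,
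\begin{equation}\label{eq:ode}
\p_nv=\kappa(y)x_n^{-h_n}+x_n^{-h_n}\int_0^{x_n}s^{h_n-1}g(y,s)\,ds .
\end{equation}
If $\kappa(y_0)>0$, then $v(y,0)+Kx_n$ touches $v$ from below at $(y_0,0)$ for every $K$, which is impossible. Likewise $\kappa(y_0)<0$ is impossible. So $\p_nv$ is bounded, and the same holds for the $y$-derivatives of $v$. Then $g$ is Lipschitz and $\p_nv=g(y,0)/h_n+O(x_n)$. The expansion follows.

Assume (2), and mollify $v$ in $y$. The result and its $y$-derivatives are continuous up to $x_n=0$, so \eqref{eq:ode} holds for it. As $x_n^{\sigma-1-h_n}$ is not integrable, $\kappa=0$. The mollified function is therefore $C^1$ up to the boundary, and a viscosity solution. Interpolating its H\"older estimate with its $L^1$ norm, and absorbing in the standard way, bounds it locally by a universal constant. We may then remove the mollification and apply case (1).
\end{proof}

\subsection{Improvement of flatness}
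For the PME a stronger result is proved in \cite{KKV}. We use the compactness method of De Silva \cite{DeS}.

\begin{lemma}\label{lem:imp}
There are universal $\e_0>0$ and $\theta\leq1/16$, with $1/\theta$ an integer, such that the following holds. If $U\in\cS_{a,b}$ is $\e$-flat in $B_1$ and $\e\leq\e_0$, then $U$ is $\e/8$-flat in $B_{2\theta}(x_0)$ whenever $|x_0|\leq1/2$.
\end{lemma}

\begin{proof}
Take a sequence of counterexamples $U_j$ with $\e_j\to0$, and with waves $W_j$ normalized by $|\xi_j|=1$. We may assume that the coefficients, the waves and the points $x_0$ converge. The functions $v_j=(U_j-W_j)/\e_j$ are uniformly bounded on $\spt U_j$. Let $v^*,v_*$ be their half-relaxed limits along $\spt U_j$, defined in $\{W\geq0\}$. By interior estimates, after taking a subsequence, they agree in $\{W>0\}$ and solve \eqref{eq:lin} there.

Suppose that $v^*-\varphi$ has a strict local maximum. Then, for suitable constants $c_j$, the function $\Phi_j=W_j+\e_j(\varphi+c_j)$ touches $U_j$ from above on $\spt U_j$ at nearby points, so $U_j\leq(\Phi_j)_+$. At a strict minimum of $v_*-\varphi$ we get $U_j\geq\Phi_j$ on $\spt U_j$. This inequality extends below the graph of $T$ because $\p_t\Phi_j>0$. Apply Lemma \ref{lem:test}, or the equation, and divide by $\e_j$. In the limit, $v^*$ and $v_*$ are a sub-solution and a super-solution up to the boundary.

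By Lemma \ref{lem:lin}, $|U_j-W_j-\e_j\pi|\leq C\theta^2\e_j$ on the part of $\spt U_j$ within distance $10\theta$ of the front over $x_0$. Since $\pi$ solves \eqref{eq:lin}, the function $W_j+\e_j\pi$ is within $o(\e_j)$ of a wave. So $U_j$ is $C\theta\e_j$-flat in $B_{2\theta}(x_0)$, a contradiction if $\theta$ is small.
\end{proof}

\subsection{Contact points}
We now produce flatness. For this we need a gradient estimate, which we can prove only for positive solutions. The next lemma allows us to transfer it. Its proof adapts the sup- and inf-convolution argument of Kim \cite{Kim}.

\begin{lemma}[Approximation]\label{lem:uniq}
Let $U\in\cS_{a,b}(\R^{n+1})$ be non-decreasing in $t$. Assume that its arrival time is finite and continuous, and that $U\to\infty$ locally uniformly in $x$ as $t\to\infty$. Let $V^\eta$ be the positive classical solution of \eqref{eq:main} in $B_1\times(-1,1)$ with data $U+\eta$ on the parabolic boundary. Then $V^\eta\downarrow U$ as $\eta\downarrow0$.
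\end{lemma}

\begin{proof}
The functions $V^\eta$ exist by the uniformly parabolic theory \cite{Lieb}. By the maximum principle they decrease to some $V\geq U$. This limit is upper semicontinuous up to the parabolic boundary, equals $U$ there, and belongs to $\cS_{a,b}$ inside.

Fix $\kappa\in(0,1)$, and let $A(t)=1+\kappa(t+2)/3$ and $g(t)=8\kappa/(1-t)$. Define $\tilde V$ on $\overline B_1\times[4\kappa-1,\infty)$ by $V(x,t)=A(t)\tilde V(x,t+g(t))$. Where $\tilde V>0$,
\begin{equation}\label{eq:slow}
\p_t\tilde V<\omega\,\big(\tilde V a:D^2\tilde V+b(D\tilde V)\big),\qquad\omega=\frac A{1+g'}\leq\omega_0:=\frac{1+\kappa}{1+2\kappa}.
\end{equation}
On the parabolic boundary,
\begin{equation}\label{eq:bdry}
(1+\kappa/3)\tilde V(x,t)\leq U(x,t-4\kappa).
\end{equation}
It suffices to prove $\tilde V\leq U$. Suppose that this fails, and let $s=s(K)$ be the least number such that
\begin{equation}\label{eq:ord}
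\tilde V(x,t)\leq U(y,t+s+K|x-y|^2)\quad\text{for all }(x,t)\text{ and all }y\in\overline B_2 .
\end{equation}
Then $s$ is positive and bounded independently of $K$. Equality holds for some $z_0=(x_0,t_0)\in\spt\tilde V$ and some $y_0$. Let $z_1=(y_0,t_1)$ be the corresponding argument of $U$. The time $t_1$ is bounded, so $|x_0-y_0|\to0$ as $K\to\infty$.

For large $K$, the point $z_0$ is not in the closure of the set of parabolic boundary points where $\tilde V>0$. Otherwise, by \eqref{eq:bdry}, a limit $(x,t)$ of such points $z_0$ would satisfy both $T(x)\leq t-4\kappa$ and $(1+\kappa/3)U(x,t)\leq U(x,t)$, which is absurd. Fix such a $K$. If $z_0$ is on the parabolic boundary, extend $V$ and $\tilde V$ by zero nearby. Lemmas \ref{lem:fs} and \ref{lem:test}(1) apply to this extension of $V$.

The common value at $z_0,z_1$ is zero. Indeed, otherwise \eqref{eq:slow} gives $\p_tU<\omega\p_tU$ at $z_1$, whereas $\p_tU\geq0$. Let $\xi=2K(y_0-x_0)$ and
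\begin{align*}
\Phi_0(x,t)&=t-t_0-\xi\cdot(x-x_0)+2K|x-x_0|^2,\\
\Phi_1(y,t)&=t-t_1-\xi\cdot(y-y_0)-2K|y-y_0|^2 .
\end{align*}
By \eqref{eq:ord}, for $z$ near $z_0$ and $z'$ near $z_1$,
\[
\Phi_0(z)\leq\Phi_1(z')\qquad\Rightarrow\qquad\tilde V(z)\leq U(z').
\]
In particular $\tilde V=0$ on $\{\Phi_0\leq0\}$, so $\xi\neq0$ by Remark \ref{rem:dry}(a). Choose $k$ with $1<k\,b(\xi)<1/\omega_0$.

If $\tilde V\leq k(\Phi_0)_+$ near $z_0$, then Lemma \ref{lem:test}(1), applied to $V$, gives $k\leq\omega_0k^2b(\xi)$. This is false. So there are points tending to $z_0$ at which $\Phi_0=d_j>0$ and $\tilde V>kd_j$. Hence $U>k\Phi_1$ on $\{\Phi_1=d_j\}$. It follows that $U-k\Phi_1+|z-z_1|^2$ has a local minimum in $\{\Phi_1<d_j\}$ within distance $\sqrt{kd_j}$ of $z_1$. Using Lemma \ref{lem:test}(2), or the equation, and letting $j\to\infty$, we find $k\geq k^2b(\xi)$. This is false as well.
\end{proof}

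\begin{proposition}[Contact implies flatness]\label{prop:contact}
Let $U\in\cS_{a,b}$ near the origin and $0\in\spt U$. Suppose that $U=0$ on $\{t\leq\varphi(x)\}$, where $\varphi$ is smooth and $\varphi(0)=0$. Then $\xi=D\varphi(0)\neq0$ and, as $r\to0$,
\[
U(rz)/r\to W_+,\qquad W=(t-\xi\cdot x)/b(\xi),
\]
locally uniformly in $\{t\leq0\}$.
\end{proposition}

\begin{proof}
Remark \ref{rem:dry}(a) gives $\xi\neq0$. Here the constants may depend on $\xi$. For small $r$, $U$ vanishes at $(r\xi/|\xi|,r|\xi|/2)$, so $U\leq C|z|$ by Lemma \ref{lem:har}. By Lemma \ref{lem:fs}, $\sup_{|z|\leq r}U\geq cr$. Any blow-up limit $U_0$ satisfies both bounds at all scales, vanishes on $\{W\leq0\}$, and is non-decreasing in $t$. By Lemma \ref{lem:har} and Corollary \ref{cor:T}, the function $U_0$ and its rescalings satisfy the hypotheses of Lemma \ref{lem:uniq}.

\emph{Step 1: $\p_tU_0\geq b(DU_0)$ in $\{U_0>0\}$.} This is an Aronson--B\'enilan estimate \cite{AB}, localized as in \cite{LNVV}. Let $V$ be a bounded positive solution in $B_1\times(-1,1)$. With $\cA$ and $Z$ as in \eqref{eq:Z}, and $Y=b(DV)/V$, differentiation gives $\cA Y\leq2YZ-Y^2$. For $\alpha>1$ the function $F=Y-\alpha Z$ therefore satisfies
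\[
\cA F\leq-(Y-Z)^2-(\alpha-1)Z^2\leq-c_\alpha(Y+|Z|)^2 .
\]
At a positive maximum of $\zeta^4F$, where $\zeta$ is a cutoff, the number $X=\zeta^2(Y+|Z|)$ satisfies $X^2\leq CX(1+\sqrt X)$. Hence $F\leq C(\alpha,\sup V)$ in $B_{1/2}\times(-1/2,1/2)$. By Lemma \ref{lem:uniq} this holds for $U_0(Rz)/R$. That is, $b(DU_0)-\alpha\p_tU_0\leq C_\alpha U_0/R$. Let $R\to\infty$ and then $\alpha\to1$.

\emph{Step 2: $U_0\leq W_+$.} Let $q=DW$. Along the lines with $\dot x=-2bq$ we have $\dot W=-b(q)$. As long as $U_0>0$ we also have $\dot U_0\geq b(DU_0)-2b(q,DU_0)\geq-b(q)$. If $U_0>W>0$ at some point, $U_0$ would therefore be positive when this line reaches $\{W=0\}$.

\emph{Step 3: equality for $t\leq0$.} Suppose that $U_0<W$ at a point with $W>0$ and $t=t_1<0$. By the strong maximum principle, $U_0<W$ in $\{W>0,\ t>t_1\}$. Rescale so that $t_1<-1$, and use the coordinates and the box of \eqref{eq:bar}. For small $\kappa>0$, maximize $U_0-W+\kappa\varphi_0$ over the part of $\spt U_0$ in the box. The maximum $m$ lies in $[\kappa,2\kappa]$. It is attained neither on $|y|=1/2$ nor on $x_n=1/K_0$. Testing with $W-\kappa\varphi_0+m$, by Lemma \ref{lem:test}(1) or by the equation, gives $-\kappa\cL\varphi_0\leq C\kappa^2$. This contradicts \eqref{eq:bar}.
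\end{proof}

\section{Effective coefficients}\label{sec:eff}

With $\theta$ from Lemma \ref{lem:imp}, the \emph{cubes of generation $k$} are those of the grid $\theta^k\mathbb Z^n$. A cube $Q$ has center $x_Q$ and side $\ell(Q)$, and we set $B_Q=B_{8\sqrt n\,\ell(Q)}(x_Q)$. We write $sQ$ and $sB_Q$ for concentric dilates.

\subsection{Correctors}
Assume for now that $a,b$ are smooth. As the problem is local, we may also take them periodic. Let $L=a:D^2$, and let $\mu$ be a positive periodic solution of the adjoint equation, regarded as a measure. Thus
\begin{equation}\label{eq:ibp}
\int Lw\,d\mu=0,\qquad\int\zeta Lv\,d\mu=-\int\big(vL\zeta+2a(Dv,D\zeta)\big)d\mu
\end{equation}
for compactly supported $w,\zeta$.

Fabes and Stroock \cite{FS} (see also \cite{Bau}) proved that $\mu$ is doubling and satisfies a reverse H\"older inequality with exponent $n/(n-1)$, with universal constants. So $\mu$ is an $A_\infty$ weight. In particular, for $E\subset Q$ each of the ratios $\mu(E)/\mu(Q)$ and $|E|/|Q|$ is bounded by a constant times a positive power of the other. The space $L^2(\mu)$ is also the setting of \cite{EHH}. We write $\avg$ for averages with respect to $d\mu$ or $d\mu\,dt$.

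Numbers $c_Q\geq0$ are \emph{Carleson} if $\sum_{Q\subset Q_0}c_Q\mu(Q)\leq C\mu(Q_0)$ for all $Q_0$. A family of cubes is Carleson if its indicator is.

\begin{proposition}[Correctors]\label{prop:cor}
There are constant matrices $a_Q,b_Q$ with eigenvalues in $[\lambda,\Lambda]$, and numbers $\delta(Q)$ whose squares are Carleson, with the following properties. Let $f$ be an entry of $a$ or $b$, let $f_Q$ be the same entry of $a_Q$ or $b_Q$, and let $\ell=\ell(Q)$.
\begin{enumerate}
\item There is a smooth $\chi$ with $|\chi|\leq C\ell^2$ and
\[
|L\chi+f-f_Q|\leq\delta(Q)\ \text{ in }B_Q,\qquad\avg_{B_Q}\big(\ell^{-4}\chi^2+\ell^{-2}|D\chi|^2\big)\leq\delta(Q)^2 .
\]
\item $|f_Q-f_{Q'}|\leq\delta(Q)$ if $Q'$ is of the next generation and $x_{Q'}\in B_Q$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $e^{tL}$ be the diffusion semigroup and $F_t=e^{tL}f$. Define
\[
f_Q=F_{\ell^2}(x_Q),\qquad\chi=\int_0^{\ell^2}(F_t-f_Q)\,dt,\qquad\alpha(Q)=\osc_{B_Q\times[\theta^2\ell^2,\ell^2]}F .
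\]
The bounds on the eigenvalues follow from the maximum principle. We have $L\chi+f-f_Q=F_{\ell^2}-f_Q$. This quantity and the one in (2) are at most $\alpha(Q)$. So it suffices to show that $\alpha(Q)^2$ and the average in (1) are Carleson.

Fix $Q_0$ of side $r$, and a cutoff $\zeta$ at scale $r$ that equals $1$ on $3B_{Q_0}$. Let $H_t=e^{tL}h$ with $|h|\leq C$. From $(\p_t-L)H^2=-2a(DH)$ and \eqref{eq:ibp} we get the first of the estimates
\begin{equation}\label{eq:en}
\int_0^{Cr^2}\!\!\int_{\spt\zeta}|DH_t|^2d\mu\,dt\leq C\mu(Q_0),\qquad\Big|\int\zeta(H_t-h)\,d\mu\Big|\leq C\frac{\sqrt t}r\mu(Q_0).
\end{equation}
The second one, for $t\leq Cr^2$, follows from the first and \eqref{eq:ibp}.

Let $t_k=\theta^{2k}/2$ and
\[
G_k=e^{(t_{k-1}-t_{k+1})L}\big(F_{t_{k+1}}^2\big)-F_{t_{k-1}}^2\geq0 .
\]
Take $Q$ of generation $k$, $x\in Q$, and $m=F_{t_{k-1}}(x)$. The non-negative solution $e^{(t-t_{k+1})L}(F_{t_{k+1}}-m)^2$ dominates $(F_t-m)^2$, and it equals $G_k(x)$ at $(x,t_{k-1})$. The Harnack inequality gives $\alpha(Q)^2\leq CG_k(x)$. By \eqref{eq:en},
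\[
\int\zeta G_k\,d\mu\leq\int\zeta\big(F^2_{t_{k+1}}-F^2_{t_{k-1}}\big)d\mu+C\frac{\theta^k}r\mu(Q_0).
\]
The sum over $\theta^k\leq r$ telescopes. Thus $\alpha^2$ is Carleson.

Let $Q_i(x)$ be the cube of generation $i$ that contains $x$. For $x\in B_Q$,
\[
\frac{\chi^2}{\ell^4}\leq C\alpha(Q)^2+C\sum_{i\geq1}\theta^{2i}\alpha(Q_{k+i}(x))^2,\qquad\frac{|D\chi|^2}{\ell^2}\leq2\int_0^{\ell^2}\frac{\sqrt t}\ell|DF_t|^2dt .
\]
Integrate over $B_Q$, sum over $Q\subset Q_0$, and use \eqref{eq:en} for the second term.
\end{proof}

By \eqref{eq:ibp}, if $\zeta$ is a fixed test function rescaled to $B_Q$, then
\begin{equation}\label{eq:avg}
\Big|\int\zeta(f-f_Q)\,d\mu\Big|\leq C_\zeta\,\delta(Q)\mu(Q).
\end{equation}

Now let $u$ be a solution with measurable coefficients. Along a subsequence of its approximations, the normalized weights converge weakly, and $a_Q,b_Q,\delta(Q)$ converge for every $Q$. We keep the same names for the limits. The $A_\infty$ property, the Carleson bound and (2) persist. In each compactness argument below, every term of the sequence involves finitely many cubes. We may then replace the solution by a smooth approximation with an error as small as we please, and we do so whenever we use the equation.

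\subsection{Homogenization}
The following is Evans' perturbed test function method \cite{Ev}, with an extra quadratic term because we have no pointwise control on $D\chi$.

\begin{lemma}\label{lem:hom}
Let $Q$ be a unit cube. Let $a^j,b^j$ be smooth coefficients with $\delta^j(Q)\to0$ and $(a^j_Q,b^j_Q)\to(\bar a,\bar b)$. In an open subset of $B_Q\times\R$, let smooth functions $w_j\to w$ locally uniformly and
\[
\p_tw_j=p_j\,a^j:D^2w_j+H_j(w_j,Dw_j;a^j,b^j).
\]
Here $H_j$ is affine in $(a^j,b^j)$ and polynomial of degree at most two in $(w_j,Dw_j)$. Assume that its coefficients, and $p_j$, are continuous functions of $(x,t)$ that converge locally uniformly, with $p_j\to p>0$. Then $\p_tw=p\,\bar a:D^2w+H(w,Dw;\bar a,\bar b)$ in the viscosity sense.
\end{lemma}

\begin{proof}
The correctors are equicontinuous by the Krylov--Safonov estimate, and small in $L^2(\mu_j)$. So they tend to zero locally uniformly. Let $w-\varphi$ have a strict local maximum at $z_0$. Let $R(a,b)$ be the value at $z_0$ of $p\,a:D^2\varphi+H(w,D\varphi;a,b)$. Since $R$ is affine, a linear combination $\chi_j$ of the correctors satisfies $p(z_0)L_j\chi_j+R(a^j,b^j)\to R(\bar a,\bar b)$ uniformly. The function $w_j-\varphi-\chi_j+K\chi_j^2$ has local maxima at points tending to $z_0$. There
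\[
\p_t\varphi\leq R(\bar a,\bar b)+o(1)+C|D\chi_j|+(C-cK)|D\chi_j|^2\leq R(\bar a,\bar b)+o(1)+C/K .
\]
Let $j\to\infty$ and then $K\to\infty$. Minima are treated symmetrically.
\end{proof}

In particular, if $\delta(Q)\to0$ along a locally bounded sequence of solutions, then every limit belongs to $\cS_{\bar a,\bar b}$.

\section{Counting the cubes that are not flat}\label{sec:pack}

From now on $u$ is as in Theorem \ref{thm:intro}, with $M\geq1$. By Lemma \ref{lem:mon}, $e^{\kappa t}u$ is non-decreasing in $B_1\times(-3/2,3/2)$ for some $\kappa=\kappa(M)\geq1$. All cubes below have generation at least $k_0$ and lie within distance $C\theta^{k_0}$ of $B_{1/2}$. By Corollary \ref{cor:T} we can choose $k_0=k_0(M)$ so that they satisfy $15B_Q\subset B_{3/4}$ and $\osc_{B_Q}T\leq1/(8\kappa)$.

A cube $Q$ is \emph{$\e$-flat} if $u$ is $\e$-flat in $B_Q$ with respect to $b_Q$. We then fix a corresponding affine function $P_Q$, with slope $\xi_Q$. For any cube let
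\[
s(Q):=\osc_{B_Q}T\,/\,\ell(Q).
\]
For a flat cube this is comparable to $|\xi_Q|$. We call $Q$ \emph{doubling} if it has a child $Q'$ with $s(Q')\geq\theta^2s(Q)$.

\begin{lemma}[Persistence]\label{lem:per}
For each $\e\leq\e_0$ there is $\delta_\e>0$ with the following property. If $Q$ is $\e$-flat and $\delta(Q)\leq\delta_\e$, then every cube of the next generation with center in $\frac12B_Q$ is $\e/2$-flat.
\end{lemma}

\begin{proof}
Take counterexamples $u_j$ with $\delta(Q)\to0$, rescaled so that $\ell(Q)=|\xi_Q|=1$. We may assume that the offending cube $Q'$ is fixed. A subsequence converges to some $U\in\cS_{\bar a,\bar b}$, which is $\e$-flat in $B_Q$, and $b_{Q'}\to\bar b$. By Lemma \ref{lem:imp}, $U$ is $\e/8$-flat in $2B_{Q'}$. The resulting bounds leave a margin with respect to $\e/2$-flatness in $B_{Q'}$. Where the required upper bound is bounded away from zero, uniform convergence gives it for $u_j$, and it also gives the lower bound. In the rest of the slab $u_j=0$, by Remark \ref{rem:dry}(b). So $Q'$ is $\e/2$-flat for large $j$.
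\end{proof}

\begin{lemma}[Creation]\label{lem:cre}
For each $\e\leq\e_0$ there is $N_\e$ with the following property. Let $Q$ be doubling, of generation $k$. Suppose that $\delta\leq1/N_\e$ for all cubes of generations $k,\dots,k+N_\e$ that meet $B_Q$. Then one of these cubes is $\e$-flat and contained in $\frac12B_Q$.
\end{lemma}

\begin{proof}
Take counterexamples $u_j$ with $N\to\infty$. Normalize so that $\ell(Q)=1$ and $T_j(\overline B_Q)=[-1,0]$. Some point of $\overline B_Q$ has $u_j(\cdot,0)=0$. By Lemma \ref{lem:har} and the choice of $k_0$, we get $u_j\leq C/|t|$ in $B_Q\times(-2,0)$. A subsequence converges there to some $U\in\cS_{\bar a,\bar b}$.

Since $Q$ is doubling, there is $x_j$ with $|x_j-x_Q|\leq\sqrt n$ and $T_j(x_j)\leq-\theta^3$. Let $y_j$ minimize $T_j+|x-x_j|^2$ over $\overline B_Q$. Then $|y_j-x_j|\leq1$ and $T_j(y_j)\leq-\theta^3$, and a paraboloid touches $T_j$ from below at $y_j$. In the limit we obtain a paraboloid $\varphi$ and a point $y$ such that $U=0$ on $\{t\leq\varphi\}$. Moreover $(y,\varphi(y))\in\spt U$, by Remark \ref{rem:dry}(b).

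Apply Proposition \ref{prop:contact} at this point. Let $Q'$ be a small cube at distance $C\ell(Q')$ from $y$ in the direction $-D\varphi(y)$, so that the relevant slab lies before the time $\varphi(y)$. If $\ell(Q')$ is small enough, $U$ is $\e/8$-flat in $2B_{Q'}$. By Proposition \ref{prop:cor}(2), $b_{Q'}\to\bar b$. As in the previous proof, $Q'$ is $\e$-flat for $u_j$ when $j$ is large. This is a contradiction.
\end{proof}

Fix $\e\leq\e_0$, and say flat for $\e$-flat. In the next statement the constants may depend on $\e$. Call $Q$ \emph{bad} if $\delta(Q)>\min(\delta_\e,1/N_\e)$. Let $\mathcal E$ consist of the bad cubes and of the doubling cubes that are not flat.

\begin{proposition}[Packing]\label{prop:pack}
The family $\mathcal E$ is Carleson. For $x\in Q_0$,
\begin{equation}\label{eq:count}
\#\{Q\text{ not flat}:x\in Q\subset Q_0\}\leq C_0+C\,\#\{Q\in\mathcal E:x\in Q\subset Q_0\},
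\end{equation}
where $C_0=0$ if $Q_0$ is flat, and $C_0=C(M)$ if $Q_0$ has generation $k_0$.
\end{proposition}

\begin{proof}
The bad cubes are Carleson by Proposition \ref{prop:cor}. Call a flat cube \emph{initial} if its parent is not flat. By Lemma \ref{lem:per} there is a bad cube in the chain between any two nested initial cubes. So the initial cubes are Carleson.

Let $Q$ be doubling and not flat, of generation $k>k_0$. We claim that there is a bad or initial cube within distance $C\ell(Q)$, of generation between $k-1$ and $k+N_\e$. If not, Lemma \ref{lem:cre} gives a flat cube in $\frac12B_Q$, and its ancestor of generation $k-1$ is flat and not bad. Lemma \ref{lem:per} then shows that $Q$ is flat. The claim and the doubling of $\mu$ imply that $\mathcal E$ is Carleson.

For a child $Q'$ of any cube $Q$ we have $s(Q')\leq s(Q)/\theta$. If $Q$ is flat, then $u\leq C\ell(Q)/s(Q)$ in its slab. By Lemma \ref{lem:fs} the front needs a definite time to cross each smaller ball:
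\begin{equation}\label{eq:low}
s(Q')\geq c\,s(Q)\,\ell(Q')/\ell(Q)\qquad\text{for }Q'\subset Q,\ Q\text{ flat}.
\end{equation}
Since $u\leq M$, the same holds with $c=c(M)$ for any $Q$ of generation $k_0$.

Consider a run of $J$ consecutive cubes containing $x$, none of them flat, that follows a flat cube. Suppose that $J'$ of them are doubling. Then \eqref{eq:low} gives $c\theta^J\leq\theta^{-J'}\theta^{2(J-J')}$, that is, $J\leq3J'+C$. The flat cube before the run is bad, by Lemma \ref{lem:per}. A run that starts at generation $k_0$ has $J\leq3J'+C(M)$. Adding over the runs gives \eqref{eq:count}.
\end{proof}

\section{The square function estimate}\label{sec:sq}

For a flat cube $Q$ of side $\ell$, consider the region behind the front
\[
\Omega_Q:=\Big\{(x,t):x\in3Q,\ \frac\theta4<\frac{t-P_Q(x)}{\ell|\xi_Q|}<2\Big\},
\]
and define
\[
\beta(Q):=\frac{|\xi_Q|}\ell\min_W\Big(\avg_{\Omega_Q}|u-W|^2\Big)^{1/2}.
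\]
The minimum is over the waves for $b_Q$. Put $\beta(Q)=0$ if $Q$ is not flat. Clearly $\beta\leq C\e$. For small $\e$ a minimizer $W_Q=(t-\tilde P_Q)/b_Q(\tilde\xi_Q)$ exists, and $|\tilde P_Q-P_Q|\leq C\e\ell|\xi_Q|$ in $B_Q$.

Let $Q,Q'$ be flat, and either adjacent of the same generation or parent and child. Both $P_Q$ and $P_{Q'}$ approximate $T$, so $\Omega_Q\cap\Omega_{Q'}$ contains a cylinder of comparable size. As $\mu$ is doubling, the $L^2(\mu)$ average of an affine function on such a cylinder controls its supremum. Hence, in the slab of $Q$,
\begin{equation}\label{eq:chain}
\frac{|\xi_Q|}\ell|W_Q-W_{Q'}|+\frac{|\tilde P_Q-\tilde P_{Q'}|}{\ell|\xi_Q|}\leq C\big(\beta(Q)+\beta(Q')\big).
\end{equation}

The important feature of the next lemma is that the error is linear in $\delta$.

\begin{lemma}[Decay]\label{lem:dec}
There is a universal $C_*$ such that for every large $m$ there is $N\geq m$ with the following property. Let $\e\leq1/N$, and let $Q$ have generation $k$. Assume that all cubes $Q'\subset5Q$ of generations $k,\dots,k+N$ are $\e$-flat. Summing over these cubes, set
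\[
E(Q)^2:=\sum_{Q'}\Big(\frac{\ell(Q')}{\ell(Q)}\Big)^\sigma\beta(Q')^2\,\frac{\mu(Q')}{\mu(Q)} .
\]
Then every $Q''\subset Q$ of generation $k+m$ satisfies
\[
\beta(Q'')^2\leq C_*\theta^{2m}E(Q)^2+N\sum_{Q''\subset Q'\subset Q}\delta(Q')^2 .
\]
\end{lemma}

\begin{proof}
Fix $m$ and take counterexamples with $N\to\infty$. We omit the index of the sequence and pass to subsequences freely. Normalize so that $\ell(Q)=|\xi_Q|=\mu(Q)=1$, $x_Q=0$ and $P_Q(0)=0$. Write $E=E(Q)$, $W=W_Q$, $q=DW$ and $v=u-W$. Then $E\leq C\e\to0$. Since $\beta(Q'')\leq C_mE$, we have $E>0$, and all the numbers $\delta(Q')$ in the last sum are $o(E)$.

Let $\bar a,\bar b,\bar W,\bar P$ be the limits of $a_Q,b_Q,W,P_Q$. Let $d=t-\bar P$, and let $\mathcal O$ be the open set $\{x\in5Q,\ 0<d<2\}$. Below $\|\cdot\|$ denotes norms in $L^2(d\mu\,dt)$ on compact subsets of $\mathcal O$, and in the first two steps constants may depend on these subsets. By \eqref{eq:chain}, $\|v\|\leq CE$.

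\emph{Step 1: correction of the oscillating source.} Let $\chi$ be the combination of correctors for which $L\chi+(b-b_Q)(q)=O(\delta(Q))$. With $g=b-a$, the equation reads $\p_tu=L(u^2/2)+g(Du)$. Set
\[
Z:=\tfrac12(u^2-W^2)-\chi .
\]
Since $L(W^2/2)=a(q)$ and $\p_tW=b_Q(q)$,
\[
\p_tv=LZ+2g(q,Dv)+g(Dv)+O(\delta(Q)).
\]
Multiply by $u$ and use
\[
u\p_tv=\p_tZ-v\p_tW,\qquad uDv=DZ+D\chi-vq,\qquad v=\frac{2(Z+\chi)}{u+W}.
\]
We obtain
\begin{gather*}
\mathcal PZ:=\p_tZ-uLZ-2g(q,DZ)-\frac{2(\p_tW-2g(q))}{u+W}Z=e,\\
|e|\leq C\big(\delta(Q)+|\chi|+|D\chi|+Z^2+|DZ|^2+|D\chi|^2\big).
\end{gather*}
Here $Z\to0$ locally uniformly, $\|Z\|\leq CE$, and $\|\chi\|+\|D\chi\|=o(E)$.

\emph{Step 2: compactness.} The operator $\mathcal P$ has the usual energy estimates with respect to the measure $u^{-1}d\mu$. Indeed, \eqref{eq:ibp} gives $\int wLw\,d\mu=-\int a(Dw)\,d\mu$ when $w$ has zero boundary values, and Lemma \ref{lem:mon} gives $\p_t(u^{-1})\leq C$.

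Test the equation with $\zeta^2Z/u$. The term $|Z||DZ|^2$ is absorbed because $Z\to0$, and we get $\|DZ\|\leq CE$. In a small cylinder compactly contained in $\mathcal O$, let $Z_0$ solve $\mathcal PZ_0=0$ with $Z_0=Z$ on the parabolic boundary. By the maximum principle $w=Z-Z_0\to0$ uniformly. The energy estimate and Gronwall's inequality give
\[
\|w\|^2\leq C\iint|w||e|\,d\mu\,dt\leq o(E)\|w\|+CE^2\sup|w| .
\]
Thus $\|w\|=o(E)$.

The functions $Z_0/E$ are bounded in $L^2(d\mu\,dt)$. By the $A_\infty$ property they are bounded in $L^s(dx\,dt)$ for some $s>0$. By the local maximum principle and the H\"older estimate they converge locally uniformly. Write the limit as $\bar W\bar v$. By Lemma \ref{lem:hom} it solves the equation $\mathcal P=0$ with $\bar a,\bar b,\bar W$ in place of $a,b,u$. Expanding the product, this says that $\bar v$ solves \eqref{eq:lin} for $\bar a,\bar b,\bar W$. The limits in overlapping cylinders agree. So $\bar v$ is defined in $\mathcal O$, and
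\begin{equation}\label{eq:strong}
\|v/E-\bar v\|\to0 .
\end{equation}

\emph{Step 3: behavior of the limit at the front.} From here on the constants are universal. By \eqref{eq:ibp} and \eqref{eq:avg}, the weak limit $\bar\mu$ of the weights solves $\bar a:D^2\bar\mu=0$ in $B_Q$. By the Harnack inequality, $c\leq\bar\mu\leq C$ in $5Q$.

For $Q'\subset3Q$ of side $\theta^i$, let $\bar\beta(Q')$ and $\pi_{Q'}$ be the limits of $\beta(Q')/E$ and $(W_{Q'}-W)/E$. By the definition of $E$,
\[
\sum_{\ell(Q')=\theta^i}\bar\beta(Q')^2|Q'|\leq C\theta^{-\sigma i}.
\]
The mean square of $\bar v-\pi_{Q'}$ over the limit of $\Omega_{Q'}$ is at most $C\theta^{2i}\bar\beta(Q')^2$. By \eqref{eq:chain}, the space-time gradient of $\pi_{Q'}$ is at most $C+C\sum\bar\beta$, where the sum runs over $Q'$ and its ancestors in $3Q$. By interior estimates, the same bound holds for the space-time gradient of $\bar v$ in $\{x\in Q',\ \theta^{i+1}\leq d\leq\theta^i\}$. Therefore
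\[
\iint_{x\in3Q,\ 0<d<1}|\bar v|+d^{\sigma-1}\big(|D\bar v|+|\p_t\bar v|\big)\leq C\sum_{i\geq0}\theta^{\sigma i}\theta^{-\sigma i/2}\leq C .
\]

\emph{Step 4: conclusion.} By Lemma \ref{lem:lin}(2) there is an affine solution $\pi$ of the linearized equation with $|\bar v-\pi|\leq C\theta^{2m}$ in $\Omega_{Q''}$. The function $W+E\pi$ is within $o(E)$ of a wave for $b_{Q''}$, because $|b_{Q''}-b_Q|=o(E)$. With \eqref{eq:strong} we get $\beta(Q'')\leq C\theta^mE+o(E)$. This is a contradiction if $C_*$ is large.
\end{proof}

\begin{proposition}[Square function]\label{prop:sq}
If $\e$ is a sufficiently small universal constant, then the numbers $\beta(Q)^2$ are Carleson.
\end{proposition}

\begin{proof}
Let $m$ be large, let $N$ be given by Lemma \ref{lem:dec}, and let $\e\leq1/N$. By passing to the maximal flat subcubes we may assume that $Q_0$ is flat. Let $\Sigma_J$ be the sum of $\beta(Q)^2\mu(Q)$ over the cubes $Q\subset Q_0$ of generation at most $J$. It is finite.

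Call such a cube \emph{interior} if $5Q\subset Q_0$, its generation is at most $J-N$, and it satisfies the hypothesis of Lemma \ref{lem:dec}. The other cubes have total mass at most $C(N,\e)\mu(Q_0)$. For those near $\p Q_0$ this follows from the $A_\infty$ property. For those near a cube that is not flat it follows from Proposition \ref{prop:pack} and doubling. For the last $N$ generations it is clear.

Apply Lemma \ref{lem:dec} to each cube whose $m$-th ancestor is interior, and use $\beta\leq1$ for the rest. Since $\delta^2$ is Carleson,
\[
\Sigma_J\leq C(N,\e)\mu(Q_0)+C_*\theta^{2m}\!\!\sum_{Q\text{ interior}}\!\!E(Q)^2\mu(Q)\leq C(N,\e)\mu(Q_0)+\frac{5^nC_*\theta^{2m}}{1-\theta^\sigma}\Sigma_J .
\]
Choose $m$ so that the last factor is at most $1/2$, and let $J\to\infty$.
\end{proof}

\section{Proof of the main theorem}\label{sec:pf}

We fix $\e$ as in Proposition \ref{prop:sq}. By the John--Nirenberg argument, if $c_Q$ is Carleson, then the distribution function of $\sum_{Q\subset Q_0}c_Q\mathbf 1_Q$ decays exponentially with respect to $\mu$. By the $A_\infty$ property the same holds for Lebesgue measure. In particular $c_Q$ is also Carleson for Lebesgue measure, and we no longer need $\mu$.

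We use the following standard fact; compare \cite{Uch}.

\begin{lemma}\label{lem:bmo}
For the cubes $Q$ in a bounded region, let $g_Q$ be supported in $2Q$, with mean zero and $|g_Q|+\ell(Q)|Dg_Q|\leq C\gamma_Q$. Assume that $\gamma_Q^2$ is Carleson. Let $S_k$ be the sum of the $g_Q$ of generation less than $k$. Then $S_k$ converges almost everywhere, and $\sup_k|S_k|$ is exponentially integrable on bounded sets.
\end{lemma}

\begin{proof}
By almost orthogonality, any subfamily satisfies $\|\sum g_Q\|_{L^2}^2\leq C\sum\gamma_Q^2|Q|$. Use this for the cubes smaller than a given one, and the gradient bound for the larger ones. It follows that $f=\sum g_Q\in L^2\cap BMO$. Let $\rho_k$ be a mollifier at scale $\theta^k$, let $\mathbf M$ be the maximal operator, and let $\gamma_i=\sum\gamma_Q\mathbf 1_Q$, the sum being over generation $i$. Then
\[
|S_k-f*\rho_k|\leq C\sum_i\theta^{|i-k|}\mathbf M\gamma_i .
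\]
The right-hand side is bounded, and its squares have an integrable sum over $k$. So $S_k\to f$ almost everywhere, and $|S_k|\leq C+C\mathbf Mf$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
By the continuity of $T$ and Remark \ref{rem:scal}, it is enough to prove both statements for $x\in B_{1/2}$ in the setting of Theorem \ref{thm:intro}.

\emph{Step 1: the increments of the slope.} For each generation take a smooth partition of unity $\phi_Q$, with $\phi_Q$ supported in the interior of $2Q$. Let $T_k=\sum\phi_Q\tilde P_Q$, the sum being over the flat cubes of generation $k$, and let $\Delta_k=T_{k+1}-T_k$. Call $Q$, of generation $k$ and side $\ell$, \emph{admissible} if all cubes of generations $k$ and $k+1$ in $3Q$ are flat. Let $\gamma_Q\leq C\e$ be the sum of their numbers $\beta$. Then $\gamma_Q^2$ is Carleson. By \eqref{eq:chain}, in $2Q$,
\begin{equation}\label{eq:incr}
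|DT_k-\tilde\xi_Q|+\ell^{-1}|\Delta_k|+|D\Delta_k|+\ell|D^2\Delta_k|\leq C\gamma_Q|\tilde\xi_Q| .
\end{equation}

Let $H(\xi)$ be one of the functions $\log|\xi|$ and $\xi_i/|\xi|$. Its gradient is homogeneous of degree $-1$. For admissible $Q$ put
\[
g_Q:=DH(\tilde\xi_Q)\cdot D(\phi_Q\Delta_k),
\]
and put $g_Q=\gamma_Q=0$ for the other cubes. These functions satisfy the hypotheses of Lemma \ref{lem:bmo}.

Write $Q_k$ for the cube of generation $k$ that contains $x$. Call $k>k_0$ \emph{regular} for $x$ if $Q_{k-1}$ and $Q_k$ are flat and not bad. In that case, by Lemma \ref{lem:per}, every $Q$ of generation $k$ with $x\in2Q$ is admissible. Taylor's formula and \eqref{eq:incr} give
\begin{equation}\label{eq:mart}
H(DT_{k+1}(x))-H(DT_k(x))=S_{k+1}(x)-S_k(x)+O\Big(\sum_{\ell(Q)=\theta^k}\gamma_Q^2\mathbf 1_{2Q}(x)\Big).
\end{equation}
Define
\[
Y(x):=\#\{k\geq k_0\text{ not regular for }x\}+\sum_Q\gamma_Q^2\mathbf 1_{2Q}(x)+\max_H\sup_k|S_k(x)| .
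\]
By Proposition \ref{prop:pack}, Proposition \ref{prop:sq} and Lemma \ref{lem:bmo},
\begin{equation}\label{eq:Y}
\int_{B_{1/2}}e^{cY}\leq C(M)\qquad\text{with $c$ universal.}
\end{equation}

\emph{Step 2: the estimate.} Over a run of regular generations, $\log s(Q_k)$ differs from $\log|DT_k(x)|$ by a bounded amount, and \eqref{eq:mart} applies. Over any $J$ consecutive steps that start at a flat cube, $\log s(Q_k)$ changes by at most $CJ$, by \eqref{eq:low} and the bound $s(Q_{k+1})\leq s(Q_k)/\theta$. For steps that start at generation $k_0$ we must add $C(M)$. The increments of $S_k$ are bounded. Adding up,
\[
K_1(x):=\sup_k\big(s(Q_k)+s(Q_k)^{-1}\big)\leq C(M)e^{CY(x)} .
\]
This gives both bounds for $\osc_{B_r(x)}T$.

Among any $Y(x)+1$ or more consecutive cubes $Q_k$, one is flat. If it has side $\ell$, its slab contains the space-time ball of radius $c\ell/K_1$ around $(x,T(x))$, and lies in the ball of radius $CK_1\ell$. The supremum of $u$ in the slab is between $c\ell/K_1$ and $CK_1\ell$. Given $r$, use the largest such slab contained in the ball of radius $r$ for the lower bound. For the upper bound use the smallest one that contains this ball, or $u\leq M$ if there is none. We obtain $K(x)\leq C(M)e^{CY(x)}$, and (2) follows from \eqref{eq:Y}.

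\emph{Step 3: the expansion.} Almost every $x$ has the following properties: $Y(x)<\infty$, the sums $S_k(x)$ converge, $\delta(Q_k)\to0$, and $x$ is a Lebesgue point of $b$. For such $x$, \eqref{eq:mart} shows that $DT_k(x)$ converges to some $\xi\neq0$. By \eqref{eq:incr}, $\tilde\xi_{Q_k}\to\xi$.

By \eqref{eq:avg}, the reverse H\"older inequality, and the almost everywhere convergence of the approximate coefficients,
\[
|b_{Q_k}-b(x)|\leq C\delta(Q_k)+C\Big(\frac1{|B_{Q_k}|}\int_{B_{Q_k}}|b(y)-b(x)|^n\,dy\Big)^{1/n}\to0 ,
\]
where $b(x)$ and $b(y)$ denote the matrix at these points.

All small cubes $Q_k$ are $\e$-flat. Applying Lemma \ref{lem:per} with $\e,\e/2,\e/4,\dots$, we see that they are $\e_k$-flat with $\e_k\to0$. The corresponding waves compete in the definition of $\beta(Q_k)$, so their slopes differ from $\tilde\xi_{Q_k}$ by $o(1)$. Thus $T(x+y)=T(x)+\xi\cdot y+o(\theta^k)$ for $|y|\leq\theta^k$, and \eqref{eq:exp} holds with error $o(\theta^k)$ for $|y|+|s|\leq c(\xi)\theta^k$. This proves (1).
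\end{proof}

Theorem \ref{thm:intro} follows, since $1/K\leq2|DT|\leq K$ wherever $T$ is differentiable.

\section{Conclusion and further directions}\label{sec:fin}

The argument used three features of \eqref{eq:main}. Contact with a paraboloid forces flatness. The linearized equation has smooth solutions up to the front. Finally, a medium that does not depend on time has a finite amount of oscillation to spend over all the scales.

The last point cannot be dropped, although the H\"older estimate of \cite{CS} only needs \eqref{eq:pucci}. Here is an example in one space variable. By Beurling and Ahlfors \cite{BA}, for each $\eta>0$ there is an increasing homeomorphism $T$ of $\R$ with $T'=0$ almost everywhere, such that the increments of $T$ on adjacent intervals of equal length have ratio at most $1+\eta$. Let $\rho\geq0$ be smooth and supported in $(1/2,3/2)$, with $\int\rho=\int y\rho=1$. Define
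\[
\Theta(x,r)=\int T(x+ry)\rho(y)\,dy,\qquad u(x,\Theta(x,r))=\frac r{\p_x\Theta(x,r)}\quad(r>0),
\]
and $u=0$ for $t\leq T(x)$. After rescaling around any point $(x,r)$, the function $\Theta$ is close to $x+r$ in $C^3$ when $\eta$ is small. Hence $u$ is continuous, and in $\{u>0\}$ it solves $\p_tu=u\p_{xx}u+b(x,t)(\p_xu)^2$, with $b$ and $\p_tu/(\p_xu)^2$ uniformly close to $1$. Considering $(u-s)_+$ as $s\to0$ shows that \eqref{eq:pucci} holds across the front. Yet the speed is infinite at almost every $x$.

Theorem \ref{thm} has some limitations. It concerns limits of regularized solutions, because Lemma \ref{lem:mon} and the weight $\mu$ come from the approximation. It says nothing about parts of the front that wait. Its exceptional set is negligible for the volume swept by the front, and we have not shown that it has zero surface measure. A related question is whether one can take $p=1$ for $|DT|$, at least when $\Lambda/\lambda$ is close to one.

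It would also be interesting to treat fully nonlinear operators that are measurable in $x$, where a single adjoint solution is no longer available. Section \ref{sec:eff} does not involve the free boundary, and it should be useful for the Hele-Shaw and Stefan problems in rough media.

\end{document}
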